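\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\eps{\varepsilon}
\def\pt{\partial}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\cR{\mathcal R}
\def\cU{\mathcal U}
\def\cT{\mathcal T}
\def\cY{\mathcal Y}
\def\cC{\mathcal C}
\def\one{\mathbf 1}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Failure of the inviscid limit for a uniform stream along an infinite no-slip wall under vanishing forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

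\begin{abstract}
Kato formulated the inviscid limit problem for Navier-Stokes solutions whose data converge in $L^2$, and whose forces converge in $L^1_tL^2_x$, to those of a smooth Euler flow. We show that such perturbations can destroy the limit when a smooth no-slip wall has infinite extent. The Euler flow is the uniform stream in a three-dimensional half-space, channel or straight pipe, or along the outside of a circular cylinder. We construct smooth solutions which start from this stream, are driven by forces tending to zero in the global $L^1_tL^2_x$ norm, and converge locally, at every positive time, to a different smooth Euler flow. In the half-space, every shear flow parallel to the stream is such a limit. The dissipation on a fixed compact set tends to infinity, although the flow near each compact part of the wall is exactly laminar. Without a wall, or with a stress-free wall, the same forces have no effect in the limit. The proof extracts energy from distant parts of the boundary layer and carries it to a bounded region in thin, fast jets.
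\end{abstract}

\section{Introduction}
We study the three-dimensional Navier-Stokes equations
\begin{equation}\label{NS}
\begin{aligned}
\pt_tu^\nu+u^\nu\cdot\nabla u^\nu+\nabla p^\nu&=\nu\Delta u^\nu+f^\nu,\\
\nabla\cdot u^\nu&=0,\\
u^\nu|_{\pt\Omega}&=0,
\end{aligned}
\end{equation}
as the viscosity $\nu$ and the force $f^\nu$ tend to zero. The formal limit is the Euler system
\begin{equation}\label{Euler}
\pt_tu^0+u^0\cdot\nabla u^0+\nabla p^0=0,\qquad \nabla\cdot u^0=0,\qquad u^0\cdot n|_{\pt\Omega}=0.
\end{equation}
Let $u^0$ be smooth, and assume, as Kato does in \cite{Kato}, that
\begin{equation}\label{small}
\|u^\nu(0)-u^0(0)\|_{L^2(\Omega)}+\|f^\nu\|_{L^1(0,T;L^2(\Omega))}\to0.
\end{equation}
In the absence of a boundary, an energy estimate gives $u^\nu\to u^0$. In a smooth bounded domain, Kato proved that convergence is equivalent to
\begin{equation}\label{Kato}
\nu\int_0^T\int_{\{\dist(\cdot,\pt\Omega)\le\nu\}}|\nabla u^\nu|^2\to0.
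\end{equation}
The underlying question is whether a smooth no-slip wall can change the limit at all. In this paper we show that it can if the wall is infinite, already for a constant Euler flow over a plane.

\subsection{Previous results}
\underline{When the data are analytic or symmetric}: The limit holds for a short time for analytic data, by Sammartino-Caflisch \cite{SC}, and for vorticity supported away from the wall, by Maekawa \cite{Mae}. Analyticity near the wall suffices. This was shown in the half-plane by Kukavica-Vicol-Wang \cite{KVW}, building on \cite{NN1}, and outside a disk by Nguyen-Nguyen \cite{NN}. The last paper is our starting point. Its authors regard the limit as unlikely to hold for general smooth data, because of the sublayers that the wall can generate. Convergence is also known for plane-parallel and parallel pipe flows; see \cite{GKLMN}.

~\\
\underline{When the data are only smooth}: Grenier \cite{Gre} and Grenier-Nguyen \cite{GN} showed that Prandtl's expansion can fail under very small perturbations. The discrepancy in these examples has vanishing energy, so it does not change the limit. Vasseur-Yang \cite{VY1,VY2} bounded the energy of a possible discrepancy from a stream of speed $U$ by $CU^3t$ per unit area of the wall. To our knowledge, no example was known in which \eqref{small} holds for a bounded smooth Euler flow along a smooth wall, while $u^\nu$ has a different limit. See \cite{SW,CB} for recent accounts.

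~\\
\underline{When the fluid is ideal}: Admissible weak Euler solutions can leave a smooth flow at a wall \cite{BSW}, but these solutions are not known to be no-slip viscous limits. Shnirelman \cite{Shn} showed that forces small in $L^1_tL^2_x$ can, given a long time, change one parallel flow into another with the same energy and momentum. This is the closest precedent for our use of the force. Here the time is arbitrarily short, and the energy has to come from friction at the wall.

\subsection{The laminar flow}
We write $(x,y,z)$ for points of $\R^3$ and take
\[
\Omega=\R\times\Sigma,\qquad u^0=e_1,
\]
where $\Sigma\subset\R^2$ is a half-plane, a strip, or a bounded or exterior domain with smooth compact boundary. Let $b(t,y,z)$ solve
\[
\pt_tb=\nu\Delta b,\qquad b|_{\pt\Sigma}=1,\qquad b|_{t=0}=0.
\]
The unforced solution of \eqref{NS} with initial value $e_1$ is the laminar flow $u_L^\nu=(1-b)e_1$. The maximum principle and parabolic regularity at scale $\sqrt\nu$ give, for fixed $t_0>0$,
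\begin{equation}\label{b}
|\nabla^jb|\lesssim\nu^{-j/2}e^{-\dist(\cdot,\pt\Sigma)/\sqrt\nu},\qquad t_0\le t\le T.
\end{equation}
The difference $u_L^\nu-e_1$ has infinite energy, and it tends to zero in $L^2_{loc}(\overline\Omega)$. Local convergence is therefore the meaning of the inviscid limit in this geometry.

\subsection{Main result}
\begin{definition}
A collar of $\Sigma$ is a subset which, in some Cartesian coordinates, has the form
\[
\cC=\{z_1<z<z_2,\quad \gamma(z)<y<\gamma(z)+l\},
\]
where $\gamma\in C^\infty([z_1,z_2])$ and the graph $y=\gamma(z)$ is part of $\pt\Sigma$.
\end{definition}

\begin{theorem}\label{main}
Let $T>0$, let $\cC$ be a collar, and let $W=\pt_y\varphi$ with $\varphi\in C_c^\infty(\cC)$. There are solutions $u^\nu$ of \eqref{NS} with $u^\nu(0)=e_1$ such that $f^\nu$ and $u^\nu-u^\nu_L$ belong to $C_c^\infty((0,T]\times\overline\Omega)$,
\begin{equation}\label{force}
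\|f^\nu\|_{L^1(0,T;L^2(\Omega))}\to0,
\end{equation}
and, for every $t_*>0$ and every compact $K\subset\overline\Omega$,
\begin{equation}\label{limit}
\sup_{t_*\le t\le T}\big\|u^\nu(t)-(1+W(y,z))e_1\big\|_{L^2(K)}\to0\qquad\text{as}\quad\nu\to0.
\end{equation}
Moreover, there are a compact set $K_0\subset\Omega$ and a number $c>0$ such that
\begin{equation}\label{diss}
\nu\int_0^T\int_{K_0}|\nabla u^\nu|^2\to\infty,
\end{equation}
while, for every compact $K$ and all small $\nu$,
\begin{equation}\label{lam}
u^\nu=u_L^\nu\qquad\text{on}\quad[0,T]\times\big(K\cap\{\dist(\cdot,\pt\Omega)<c\}\big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor1}
In the half-space, \eqref{force} and \eqref{limit} can be achieved for every $W\in L^2_{loc}(\overline\Sigma)$.
\end{corollary}

In the next statement, a Leray-Hopf solution is one for which $u^\nu-u^\nu_L$ lies in the energy class and satisfies its usual energy inequality.

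\begin{corollary}\label{cor2}
For every $\eps>0$ there are a force $f$, independent of $\nu$ and smooth for $t>0$, with $\|f\|_{L^1(0,T;L^2(\Omega))}\le\eps$, a compact set $K\subset\Omega$, and a sequence $\nu_j\to0$, with the following property. Any Leray-Hopf solutions with initial value $e_1$ and force $f$ satisfy
\[
\sup_{0\le t\le T}\|u^{\nu_j}(t)\|_{L^2(K)}\to\infty.
\]
\end{corollary}

\begin{remark}
The effect is due to the no-slip condition. In $\R^3$, or in $\Omega$ with the stress-free slip condition, the energy inequality for $u^\nu-e_1$ gives $\|u^\nu(t)-e_1\|_{L^2}\le\|f^\nu\|_{L^1L^2}$.
\end{remark}

By \eqref{lam}, Prandtl's description is correct and \eqref{Kato} holds on every compact part of the wall. Thus Kato's criterion has no local version. By Corollary \ref{cor2}, there is not even a local energy bound that is uniform in $\nu$.

We stress the limits of the result. The proof uses a portion of the wall whose length tends to infinity, and the forces are small only in Kato's norm. The problem for Euler flows of finite energy, in particular in bounded domains, is not settled here. Neither is the problem without forcing.

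\subsection{Difficulties and main ideas}
A force satisfying \eqref{force} cannot supply the energy of $W$. Nor can the nearby boundary layer, whose energy per unit area is $\sqrt\nu$. Suppose that the wall drags along a layer of thickness $h$. Energy of order one is then spread over a length $1/h$, and to arrive in time it must travel at speed $1/h$. A jet with this energy, length and speed has cross-section $h^3$. It survives viscosity only if $h^3\gg\nu$, which the laminar thickness $h=\sqrt\nu$ misses by far. The construction has four parts.
\begin{itemize}
\item A weak stirring thickens the layer to $h\sim\nu^{5/16}$ (Section \ref{sec-wall}). The stirring refines towards the wall, like the branching flows of Busse \cite{Bus} and Tobasco-Doering \cite{TD}. We prescribe the level sets of the streamwise velocity and solve for the stirring, using Nakamura's effective diffusivity \cite{Nak}.
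\item The dragged fluid passes a fixed fraction of its energy to much thinner and faster jets (Section \ref{sec-radius}). This is the main step. It uses a version of Orr's mechanism \cite{Orr}: a shear flow straightens a folded sheet, and the jet inside the sheet accelerates.
\item The jets fly freely and focus in a bounded region (Section \ref{sec-flight}). There the bending instability of thin sheets turns them into slow jets that fill the region.
\item The slow jets decay by viscosity, and their Reynolds stress leaves $W$ behind. This use of oscillations comes from convex integration \cite{DS}; for decaying oscillations compare Coiculescu-Palasek \cite{CP}.
\end{itemize}
Most of the energy is lost in each conversion. This is harmless, because the number of conversions stays bounded and we may start from a longer piece of the wall. What matters is that the force needed for a conversion is small compared with its \emph{output}. All velocity fields are explicit and the force is defined as their residual, so no stability estimate is needed for Theorem \ref{main}.

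\section{Paths and rearrangements}\label{sec-paths}

\subsection{Conventions}
We use the frame of the stream and reverse the $x$ axis. The fluid then starts from rest, the wall slides with velocity $e_1$, and the laminar flow is $be_1$. This changes the sign of $W$, which is immaterial.

Let $\kappa>0$ be a small absolute constant, and let $\Lambda\in[\nu^{-\kappa},2\nu^{-\kappa})$ be dyadic, that is, a power of two. ``Fixed'' means independent of $\nu$. Constants in $\lesssim$ and $\asymp$ may depend on fixed quantities, and $o(1)$ refers to $\nu\to0$. We write $O^*(q)$ for a quantity bounded by $C\Lambda^nq$, where $C$ is fixed and the exponent $n$ is \emph{absolute}. In particular $n$ does not depend on $\kappa$ or on any accuracy parameter. Finitely many exponents occur, and $\kappa$ is chosen so that $O^*(\nu^{1/32})=o(1)$ for all of them. Note that $\log(1/\nu)\lesssim\log\Lambda$. Unmarked norms are $L^2$ norms, and $Q=[-\frac12,\frac12]^2$.

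\subsection{The cost of a path}
A \emph{path} on $[t_-,t_+]$ is a pair $(u,p)$, with $\nabla\cdot u=0$, that is smooth apart from finitely many jumps in time. Its residual is
\[
\cR=\pt_tu+u\cdot\nabla u+\nabla p-\nu\Delta u.
\]
Its \emph{cost} as a path from a field $v_-$ to a field $v_+$ is
\[
\int_{t_-}^{t_+}\|\cR\|\,dt+\|u(t_-)-v_-\|+\|u(t_+)-v_+\|+\sum_{\rm jumps}\|u(t+0)-u(t-0)\|.
\]
The fields $v_\pm$ need not be smooth or divergence free. Costs are subadditive under concatenation. Paths with disjoint supports can be run simultaneously. If $N$ such paths obey common bounds for their residuals, jumps and endpoint errors, the total cost is at most $\sqrt N$ times the resulting bound for one of them.

For a \emph{path in $\Omega$} we require that $u-be_1$ have compact support and vanish on the wall. A jump can be replaced by a smooth convex interpolation over a short time, and as this time shrinks, the contribution to $\int\|\cR\|dt$ tends to the size of the jump. It therefore suffices to construct paths in $\Omega$ of small cost. Except in Section \ref{sec-wall}, we construct paths in $\R^3$, with bounds polynomial in $1/\nu$, and place them at distance at least $\nu^{2/5}$ from the wall. By \eqref{b}, adding $be_1$ to them changes the cost by $O(\nu^\infty)$.

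A path is \emph{tame} at length $\ell$ and speed $V$ if the following hold: $\nu\le V\ell$; the number of jumps is bounded; the duration is $O^*(\ell/V)$; and $u=\curl\mathbf A$, where $\mathbf A/(V\ell)$, $p/V^2$, and their derivatives up to order three in the variables $(x,y,z,Vt)/\ell$ are $O^*(1)$. Let $\chi$ be a cut-off varying at scale $\ell$. The path $(\curl(\chi\mathbf A),\chi p)$ has velocity $O^*(V)$ and residual $O^*(V^2/\ell)$. Hence cutting off a tame path adds the cost
\begin{equation}\label{cut}
O^*\big(V|\mathcal N|^{1/2}\big),
\end{equation}
where $\mathcal N$ is the part of the support of $(\mathbf A,p)$ on which $0<\chi<1$.

\subsection{Slender jets}
Let $G\in C_c^\infty(\R^2)$ be fixed, with zero mean. Write $G=\nabla\cdot F$, where $F$ is smooth and compactly supported in a given connected neighborhood of the support of $G$. For a fixed cut-off $\chi$ and lengths $Y,Z\le X$, the \emph{slender jet}
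\begin{equation}\label{jet}
V\Big(\chi\big(\tfrac xX\big)G,\ -\tfrac YX\chi'\big(\tfrac xX\big)F_1,\ -\tfrac ZX\chi'\big(\tfrac xX\big)F_2\Big),\qquad G,F\ \text{evaluated at }\big(\tfrac yY,\tfrac zZ\big),
\end{equation}
is divergence free. If it is held constant in time, the norm of its residual, relative to $V\sqrt{XYZ}$, is
\begin{equation}\label{frozen}
O\big(V/X+\nu/\min(Y,Z)^2\big).
\end{equation}
Every $L^2$ profile in the plane, or in an open sector, can be approximated by such a $G$, since the mean can be cancelled by a weak and wide tail.

Suppose that $Y,Z$ depend on time, with $YZ$ constant and $\omega=\dot Y/Y$. Then $G(y/Y,z/Z)$ is transported by the planar field
\begin{equation}\label{squeeze}
(\pt_z\psi,-\pt_y\psi),\qquad \psi=\omega\,yz\,\chi_0(y/Y,z/Z),
\end{equation}
where the cut-off $\chi_0$ equals one near the support of $G$. This field has acceleration $O((\omega^2+|\dot\omega|)\max(Y,Z))$, on an area $O(YZ)$.

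\subsection{Rearrangements}
In a flow independent of $x$, the component $u_1$ is a passive scalar, so it can be rearranged by slow transverse motions. As in Shnirelman's work \cite{Shn0}, we reduce rearrangements to exchanges of neighboring squares. We use dimensionless variables, with viscosity $\mu$, and measure costs per unit length in $x$.

\begin{lemma}\label{lem-R}
Let $U=O^*(1)$ be constant on the squares of a grid of mesh $1/N$ in $Q$, with $N=O^*(1)$ and $\int U=0$. Let $U'$ be obtained by permuting the squares. For each fixed $\delta>0$ there is a path from $Ue_1$ to $U'e_1$, independent of $x$, of cost at most
\[
\delta\|U\|+o(1)+O^*(\mu).
\]
It is tame at length and speed one, with $p=0$ and $\mathbf A$ supported in $\R\times Q$. The same holds in any rectangle made of grid squares.
\end{lemma}

\begin{proof}
Replace the indicator function of each square by a rescaled copy of a fixed even function in $C_c^\infty(\operatorname{int}Q)$ that is $L^2$-close to $1$. The endpoint errors are then at most $\delta\|U\|$.

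Consider two adjacent squares. Inside their union choose a smooth, convex, centrally symmetric curve that encloses both supports. The Hamiltonian flow of the square of its gauge function is periodic, and after half a period it is the rotation by $\pi$. Make this Hamiltonian constant near the center and near the curve, without changing it on the orbits that meet the supports. The resulting smooth incompressible flow exchanges the two bumps and is supported in the two squares.

Run this exchange in time $N^2\Lambda$, starting and ending at rest, and let $u_1$ be transported. The inviscid residual is the transverse acceleration, and it costs $O(N^{-4}\Lambda^{-1})$. At most $N^4$ exchanges are needed. Each bump recovers its shape after each exchange, so all derivatives remain $O^*(1)$ and the viscous cost is $O^*(\mu)$. Since $u_1$ has zero mean, integration in $y$ and $z$ gives a potential supported in $Q$.
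\end{proof}

We use the lemma in two ways. The exponents in $O^*$ depend only on those of $N$ and $\sup|U|$.

\smallskip\noindent
\textbf{Equimeasurable profiles.} Let $U$ on $Q$ and $g$ on $[-\frac12,\frac12]$ be fixed, bounded and equimeasurable, with zero mean, and extend them by zero. They have arbitrarily accurate step approximations that are permutations of each other. So, for dyadic $\lambda\in[1,\Lambda^2]$, we can pass between
\begin{equation}\label{equi}
\lambda U(\lambda y,\lambda z),\qquad \lambda g(\lambda y)\one_{|z|<1/(2\lambda)},\qquad\lambda g(\lambda^2y)
\end{equation}
at cost $\delta+O^*(\mu)$.

\smallskip\noindent
\textbf{Refinement.} For dyadic $m\le\nu^{-1}$, let $U^{(m)}$ consist of $m^2$ copies of $U$, shrunk to tile $Q$. If $m\le\Lambda$, it is a permutation of $U$ on a grid allowed by the lemma. In general, write $m$ as a product of boundedly many dyadic factors at most $\Lambda$, and apply the lemma repeatedly in each tile. We can thus pass from $U$ to $U^{(m)}$, or back, in time $O^*(1)$ and at cost
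\begin{equation}\label{refine}
\delta\|U\|+o(1)+O^*(m\mu).
\end{equation}
Each stage is tame at the length of its tiles.

\section{Changing the radius of a jet}\label{sec-radius}
In this section, we show that a jet can be made thinner and faster, or thicker and slower, by a power of $\nu$, while a fixed fraction of its energy is kept. Write $U_a=a^{-1}U(y/a,z/a)$.

\begin{theorem}\label{thm-radius}
There is an absolute constant $n_0$ with the following property. Let $U\ne0$ and $U'$ be fixed bounded functions supported in $Q$, with zero mean, and let $\eps>0$. There is $A_0$ such that, for every fixed $A\ge A_0$, the following holds for small $\nu$. Let $\sigma\in[\nu^{1/2},1]$, $a,a'\in[\nu,1]$ and $\bar a=\max(a,a')$. Assume that $\bar a/\min(a,a')$ is dyadic and at least $\Lambda$, and let $I$ be an interval with $|I|\ge\Lambda^{n_0}\bar a$. Then there is a path
\[
\text{from}\quad A\sigma\one_I(x)U_ae_1\quad\text{to}\quad\sigma\one_I(x)U'_{a'}e_1,
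\]
supported in $I\times\bar aQ$, of duration $O^*(\bar a^2/\sigma)$ and cost at most $\eps\sigma|I|^{1/2}$.
\end{theorem}

We first work on $\T^3=(\R/\mathbb Z)^3$, with viscosity
\begin{equation}\label{mu}
\Lambda^{-n_*}\le\mu<2\Lambda^{-n_*},
\end{equation}
where $n_*\ge10$ is a large absolute constant. The number $\lambda\in[\Lambda,\Lambda^2]$ is dyadic.

\subsection{The residual of a thin sheet}
Let $\xi(t,x)$ be periodic in $x$ with zero mean. Let $g(t,\eta,z)$ be periodic in $z$ and rapidly decreasing in $\eta$, with $\int g\,d\eta=0$. Both are smooth, with bounds independent of $\nu$. Let $1/\rho$ be an integer, and put
\[
Y=y-\xi,\qquad J=\sqrt{1+\xi_x^2},\qquad \eta=Y/J,\qquad \cU(t,\eta,z)=\lambda g(t,\lambda^2\eta/\rho,z).
\]
Cut off the stream function $\Psi=\int_{-\infty}^{Y/J}\cU\,d\eta$ at $|Y|\sim\rho/4$, which introduces errors $O(\nu^\infty)$, and extend it with period $\rho$ in $y$. We consider
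\begin{equation}\label{sheet}
u=\xi_te_2+(\pt_y\Psi,-\pt_x\Psi,0).
\end{equation}
This is a fast jet of constant normal thickness along each curve $y=\xi+j\rho$.

\begin{lemma}\label{lem-sheet}
Put $E=\int g^2d\eta$ and $\cT=J(\cU_t-\mu\,\cU_{\eta\eta})+J_t(\cU-\eta\,\cU_\eta)$. For a suitable periodic pressure, the residual of \eqref{sheet} is
\begin{equation}\label{sheetres}
\cR=J^{-2}\cT\,(1,\xi_x,0)+\xi_{tt}e_2+J^{-3}E\,\xi_{xx}\,(-\xi_x,1,0)+\cR',
\end{equation}
with $\|\cR'\|\le C_0\rho+C(\lambda^{-1}+\mu\lambda^2/\rho)$. The constant $C_0$ does not depend on bounds for time derivatives of $\xi$ and $g$.
\end{lemma}

\begin{proof}
Use the variables $(t,x,Y,z)$. Then
\[
u=(P,\ \xi_t+\xi_xP+N,\ 0),\qquad P=\cU/J,\qquad N=\eta\,\cU J_x/J.
\]
The material derivative is $D=\pt_t+P\pt_x+N\pt_Y$, and $D\eta=-\eta J_t/J$. Set
\[
\Pi=J^{-2}(2P\xi_{tx}+P^2\xi_{xx}).
\]
Using $JJ_t=\xi_x\xi_{tx}$ and $JJ_x=\xi_x\xi_{xx}$, we find
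\[
DP-\mu J^2P_{YY}=J^{-2}\cT-\xi_x\Pi,\qquad Du_2=\xi_xDP+\xi_{tt}+J^2\Pi+DN.
\]
The average of $\Pi$ in $Y$ is $\langle\Pi\rangle=J^{-3}E\xi_{xx}$. Define $p$, of zero average in $Y$, by $p_Y=\langle\Pi\rangle-\Pi$. Since $\nabla p=(p_x-\xi_xp_Y,p_Y,p_z)$, the large term $\Pi$ cancels in both components. This gives \eqref{sheetres}, where $\cR'$ consists of $(p_x,DN,p_z)$ and the viscous terms other than $\mu J^2P_{YY}(1,\xi_x,0)$.

The sheets occupy a fraction $\lambda^{-2}$ of the volume, and on them $P=O(\lambda)$ and $N=O(\rho/\lambda)$. Hence $\|DN\|\lesssim\rho/\lambda$, and the remaining viscous terms have norm $O(\mu\lambda^2/\rho)$. Integrating $\Pi_x$ and $\Pi_z$ over one period gives $|p_x|+|p_z|\le\rho(C_0+C/\lambda)$.
\end{proof}

\subsection{From sheets to a transverse shear flow}
Straight sheets are unstable to bending. We let this instability produce a transverse shear flow while viscosity destroys the sheets.

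\begin{proposition}\label{prop-slow}
Let $g_0\ne0$ be bounded, even, supported in $[-\frac12,\frac12]$, and of zero mean. Let $v\in L^2(\T)$ have zero mean, and let $\eps>0$. Allow either $\lambda\in[\Lambda,\Lambda^2]$ or $\lambda=1$. For each sufficiently large fixed $A$ and small $\nu$, there are a dyadic $\rho\asymp\lambda^2\sqrt\mu$ and a path of cost at most $\eps$
\[
\text{from}\quad A\lambda\sum_{j\in\mathbb Z}g_0\big(\lambda^2(y/\rho-j)\big)e_1\quad\text{to}\quad v(x)e_2 .
\]
\end{proposition}

\begin{proof}
We may assume that $v=\sum_{k\ne0}v_ke^{2\pi ikx}$ is a trigonometric polynomial. Let $G(s,\eta)$ solve $G_s=G_{\eta\eta}$ with initial value $g_0$, on $\R$ if $\lambda>1$ and on $\T$ if $\lambda=1$. On $\T$ it decays exponentially. On $\R$ the Fourier transform of $g_0$ vanishes to second order at the origin, so
\begin{equation}\label{heat}
\|G(s)\|\lesssim(1+s)^{-5/4},\qquad\|\eta G_\eta(s)\|\lesssim s^{-1/2}(1+s)^{-3/4}.
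\end{equation}
We shall fix, in this order, $B$ large, $A$ large, and $s_0\in(0,\frac12)$ small. Choose $\rho$ so that $\tau=\rho^2/(\lambda^4\mu)$ satisfies $B\le A\tau\le4B$. Put $s=t/\tau$ and $s_1=A^{9/10}$. On $s_0\le s\le s_1$ solve
\[
\zeta_k''=(2\pi kA\tau)^2\|G(s)\|^2\zeta_k,\qquad\zeta_k(s_0)=0,\quad\zeta_k'(s_0)=1,
\]
and define
\[
\xi=\tau\sum_kv_k\frac{\zeta_k(s)}{\zeta_k'(s_1)}e^{2\pi ikx},\qquad g=AG(s,\cdot),\qquad E=A^2\|G(s)\|^2.
\]
Then $\xi_{tt}+E\xi_{xx}=0$. The functions $\zeta_k'$ increase, and $\zeta_k'(s_1)\ge cB^2$. With constants depending only on $v$ and $g_0$, we obtain
\begin{equation}\label{xi}
\|\xi\|_{C^2_x}\lesssim\tau s,\qquad\|\xi_t\|_{C_x^1}\lesssim1,\qquad\int\|\xi_{tt}\|_{L^\infty}dt\lesssim1.
\end{equation}
Initially $\xi=0$ and $\|\xi_t\|\lesssim B^{-2}$. At the end $\xi_t=v$. For both fields below, the endpoint errors are therefore at most
\[
CB^{-2}+A\|G(s_0)-g_0\|+CAs_1^{-5/4}+o(1),
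\]
which is small with our order of choices.

~\\
\textbf{Treating $\lambda>1$.} Use \eqref{sheet}. The choice of $\tau$ gives $\cU_t=\mu\,\cU_{\eta\eta}$, and $\|\cR'\|=o(1)$. The second and third terms of \eqref{sheetres} add up to $O(|\xi_x\xi_{tt}|)$. Since $|J_t|\lesssim\tau s$, \eqref{heat} and \eqref{xi} give
\[
\int\|\cR\|dt\le CA\tau^2s_1^{3/4}+C\tau s_1+o(1)\le CB^2A^{-1/10}+o(1),
\]
with $C$ independent of $A$, $B$ and $s_0$.

~\\
\textbf{Treating $\lambda=1$.} Take $u=\xi_te_2+\cU\,(1,\xi_x,0)$ with $\cU=AG(s,Y/\rho)$. The function
\[
\Gamma=\xi_{tt}+2\,\cU\xi_{tx}+\cU^2\xi_{xx}
\]
has zero average in $Y$. With $p_Y=-\Gamma$, direct differentiation gives
\[
\cR=\xi_x\Gamma e_1-\mu\xi_x^2\,\cU_{YY}(1,\xi_x,0)+O(\rho+\mu/\rho).
\]
By \eqref{xi}, the decay of $G$, and $\|G_{\eta\eta}\|\lesssim s^{-1}e^{-s}$, its integrated norm is at most $C(\tau s_1+A\tau^2+A^2\tau^3)+o(1)$. This is again small for large $A$.
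\end{proof}

\subsection{From a shear flow to a fast jet}
\begin{proposition}\label{prop-fast}
Let $g_0$ be bounded, supported in $[-\frac12,\frac12]$, and of zero mean, and let $\eps>0$. There is a fixed $v\in C^\infty(\T)$ of zero mean such that, for small $\nu$, there is a path of cost at most $\eps$
\[
\text{from}\quad v(x)e_2\quad\text{to}\quad\lambda g_0(\lambda y)\one_{|z|<1/(2\lambda)}e_1.
\]
\end{proposition}

\begin{proof}
Choose $G\in C_c^\infty(\operatorname{int}Q)$, with $\int G(\eta,z)d\eta=0$, close to $g_0(\eta)$ in $L^2(Q)$. We then fix, in this order, $M$ large, $\delta$ small and $A$ large. Let $v_0$ be a smoothed triangle wave of zero mean, with $|v_0'|\le1$, and $|v_0'|=1$ outside a set of measure $\delta$. Put
\[
v=Av_0,\qquad\xi=tv(x),\qquad J_0=\sqrt{1+A^2t^2},\qquad t_s=\lambda^{-2/3}.
\]

\noindent
\textbf{Amplification.} For $-M/A\le t\le-t_s$, use \eqref{sheet} with $\rho=1$ and $g=J_0^{-1}G(J_0\eta,z)$. At the initial time it differs from $ve_2$ by $C/M+o(1)$. We have $\xi_{tt}=0$ and
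\[
\cT=\big(J_t-J\dot J_0/J_0\big)(\cU-\eta\,\cU_\eta)-\mu J\,\cU_{\eta\eta}.
\]
The first term vanishes where $|v_0'|=1$, since $J=J_0$ there, so it costs $C(M)\sqrt\delta$. The second has norm $O(\mu\lambda^4)=o(1)$. The spatial derivatives of $\xi$ and $g$ are bounded independently of $A$. Hence the other terms of \eqref{sheetres} have norm at most $C(M,\delta)+o(1)$, and they act for a time $M/A$. The total cost
\[
C/M+C(M)\sqrt\delta+C(M,\delta)/A+o(1)
\]
is small.

~\\
\textbf{Contraction of the sheet.} For $-t_s\le t\le0$, let $Z(t)$ decrease from $1$ to $1/\lambda$, with $\log Z$ equal to $\log\lambda$ times a fixed smooth function of $t/t_s$ that is constant near both ends. Put $P=\lambda G(\lambda^2Zy,z/Z)$, and let $(w_2,w_3)$ be the field \eqref{squeeze} that transports $P$. Take
\[
u=\xi_te_2+(P,\ \xi_xP+w_2,\ w_3),\qquad P,w_2,w_3\ \text{evaluated at }(t,y-\xi,z).
\]
This field is divergence free, and the jump at $-t_s$ is $o(1)$. With $p=0$, its inviscid residual is $(2P\xi_{tx}+P^2\xi_{xx})e_2$ plus the acceleration of $(w_2,w_3)$. Since $\|P\|\lesssim1$, $\|P^2\|\lesssim\lambda$ and $|\xi_{xx}|\lesssim t_s$, the cost is
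\[
O\big(t_s+\lambda t_s^2+(\lambda t_s)^{-1}\log^2\lambda\big)+O^*(\mu)=o(1).
\]
At $t=0$ we have reached $v(x)e_2+\lambda G(\lambda y,\lambda z)e_1$.

~\\
\textbf{Removal of the shear flow.} Delete $ve_2$ in a thin fixed slab around $z=0$, at small cost. The two flows now have disjoint supports. Apply \eqref{refine} outside the slab, with $e_2$ as the passive direction and refining only in $x$, to replace $v(x)$ by $v(\Lambda^5x)$. Meanwhile hold the jet fixed, at cost $O^*(\mu)$. The exponents here and in the previous step do not depend on $n_*$, so these terms are $o(1)$ if $n_*$ is large.

Finally, smooth the cut-off in $z$ and let $v(\Lambda^5x)$ evolve by the heat equation in $x$ for a time $\Lambda^{-9}/\mu$. It decays by a factor $e^{-\Lambda}$ or more. The remaining viscous terms cost $O(\Lambda^{-9}\lambda^2)=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-radius}]
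Let $g,g'$ be even functions on $[-\frac12,\frac12]$ that are equimeasurable with $U,U'$. We first construct two paths on $\T^3$, each of arbitrarily small cost when $A$ is large.

The first goes from $AUe_1$ to $\lambda U'(\lambda\,\cdot)e_1$. Choose $v$ by Proposition \ref{prop-fast} for $g'$. Pass from $AU$ to the periodic function $Ag(y/\rho)$ by \eqref{equi} and \eqref{refine}, and then to $ve_2$ by Proposition \ref{prop-slow} with $\lambda=1$. Finish with Proposition \ref{prop-fast} and \eqref{equi}.

The second goes from $A\lambda U(\lambda\,\cdot)e_1$ to $U'e_1$. By \eqref{equi}, \eqref{refine} and Proposition \ref{prop-slow} we reach $A'g(x)e_2$. Refine again, and apply Proposition \ref{prop-slow} with $\lambda=1$ and with $x,y$ exchanged, to reach $g'(y)e_1$. Finish with \eqref{equi}. Here $A'$ is chosen before $A$.

These refinements have $m=1/\rho$, so their viscous cost is $O^*(\sqrt\mu)$ with an exponent independent of $n_*$. We now fix $n_*$ large. Then $1/\mu$ and $1/\rho$ are $O^*(1)$. All the fields have zero mean, hence periodic potentials, and both paths are tame at length and speed one.

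Suppose now that $\bar a/\min(a,a')=\lambda\in[\Lambda,\Lambda^2]$. In units of length $\bar a$ and speed $\sigma/\bar a$, the viscosity is $\nu/\sigma$. Choose a dyadic $m$ such that $\mu=m\nu/\sigma$ satisfies \eqref{mu}. Then $m\ge\nu^{-1/2}\Lambda^{-n_*}$. Refine the initial profile into $m^2$ copies, apply the appropriate periodic path with period $\bar a/m$, and undo the refinement. Cut off the refinement stages near the ends of $I$, and the periodic path near the boundary of $I\times\bar aQ$. By \eqref{cut}, the added cost relative to $\sigma|I|^{1/2}$ is
\[
O^*\big((\bar a/|I|)^{1/2}\big)+O^*(m^{-1/2}),
\]
which is $o(1)$ if $n_0$ is large.

A general ratio is a product of at most $1/\kappa$ dyadic factors in $[\Lambda,\Lambda^2]$. Iterate, with multiples of $U$ as intermediate profiles, and choose their amplitudes backwards from the last step.
\end{proof}

\section{Thickening the boundary layer}\label{sec-wall}
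In this section, we obtain a jet from the wall. Let $c_0>0$ be a small absolute constant, and choose an integer $N$ such that
\[
h=c_0\sqrt\nu\,2^N\in[\nu^{5/16},2\nu^{5/16}).
\]
Let $w=\Lambda^{-n}$ for an absolute $n\ge1$, and put $a=\sqrt{hw}$. Let $I$ be an interval of length $X$, with $1/h\le X=O^*(1/h)$. For $t_1>0$ define
\[
U_{\rm w}(y,z)=\erfc\big(y/(2\sqrt{t_1})\big)\one_{y>0}\one_{|z|<1}.
\]

\begin{theorem}\label{thm-wall}
Fix $t_1,\eps>0$. Let $P$ be a point of a compact arc of $\pt\Sigma$, and take Cartesian coordinates centered at $P$, with $y$ along the inner normal. There is a fixed $t_0\in(0,t_1)$ such that, for small $\nu$, there is a path in $\Omega$ on $[t_0,2t_1]$
\[
\text{from}\quad be_1\quad\text{to}\quad\big(b+\one_I(x)U_{\rm w}(y/a,z/a)\big)e_1
\]
of cost at most $\eps a\sqrt X$. It equals $be_1$ outside $I\times B(P,Cw)$. The bounds are uniform in $P$.
\end{theorem}

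Until the last paragraph of this section, $(y,z)$ are conformal coordinates near $P$, smooth up to the wall $y=0$. The area factor is $m=1+O(|y|+|z|)$. The equation $\nabla^\perp\psi\cdot\nabla q=\nu\Delta q$, with $\nabla^\perp=(-\pt_z,\pt_y)$, is conformally invariant, so we may solve it as if the wall were flat.

\subsection{An exact steady solution}
Let $d=\nu/(h\Lambda)$. For a parameter $s\in[0,1]$ put
\[
\eta_*=4^{Ns}d,\qquad H=c_0\sqrt\nu\,2^{Ns}\le h.
\]
Then $H^2=c_0^2\nu\eta_*/d$ and $\eta_*\lesssim H/\Lambda$. Let $\zeta(\eta)=\eta_*\zeta_0(\eta/\eta_*)$, where $\zeta_0$ is smooth and nondecreasing, $\zeta_0(r)\le r$, $\zeta_0(r)=r$ for $r\le\frac12$, and $\zeta_0(r)=1$ for $r\ge2$. Let $\phi\in C_c^\infty(-1,1)$ be positive on $[-\frac12,\frac12]$, with $\phi(0)=1$. Let $S$ be a smoothed triangle wave with
\[
S(z+\tfrac12)=-S(z),\qquad|S'|\le1,\qquad|S'|=1\ \text{outside a fraction $\delta$ of the line}.
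\]
We introduce a coordinate $\eta\ge0$ by
\begin{equation}\label{level}
y=\cY(\eta,z)=\eta+c_0\sum_{j\ge1}4^jd\ \phi\big(\log_4(\zeta/d)-j\big)\,S\Big(\frac z{2^jd}\Big).
\end{equation}
At most two consecutive terms of the sum are nonzero, and none if $\eta\le d$ or $s=0$. For small $c_0$ we have $\frac12\le\cY_\eta\le2$. Let $\langle\cdot\rangle$ denote the average in $z$ at fixed $\eta$, and set
\begin{equation}\label{K}
K(\eta)=\nu\Big\langle\frac{1+\cY_z^2}{\cY_\eta}\Big\rangle\asymp\nu\Big(1+\frac\zeta d\Big),\qquad q(\eta)=H\int_0^\eta\frac{d\eta'}{K(\eta')}.
\end{equation}
The comparison is uniform for small $\delta$, because $S'(z)$ and $S'(2z)$ are orthogonal.

\begin{lemma}\label{lem-q}
There is $\psi$, vanishing for $\eta\le d$ and for $s=0$, such that $\nabla^\perp\psi\cdot\nabla q=\nu\Delta q$. With $r=\sqrt{d\zeta}$, it satisfies
\begin{equation}\label{psi}
|\pt_y^i\pt_z^j\psi|\lesssim\frac\nu d\,r^{1-j}\eta^{-i}.
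\end{equation}
For $\eta\le2\eta_*$ we have $q=o(1)$. For $\eta\ge2\eta_*$ we have $q'\asymp1/H$ and $\nu|\nabla q|^2\le C$, uniformly in $\delta$. If moreover $s=1$, then
\begin{equation}\label{outer}
q=\frac y{h\langle S'^2\rangle}(1+o(1))+o(1),\qquad\nu|\nabla q|^2=\frac{S'(z/2^Nd)^2}{\langle S'^2\rangle^2}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
In the variables $(\eta,z)$, the equation multiplied by $\cY_\eta$ reads
\[
-q'\pt_z\psi=\nu\,\pt_\eta\Big(\frac{1+\cY_z^2}{\cY_\eta}\,q'\Big)-\nu\,\cY_{zz}\,q'.
\]
The right side has average $(Kq')'=0$. We can therefore take
\[
\psi=\nu\cY_z-\nu K\,\pt_z^{-1}\pt_\eta\Big(\frac{1+\cY_z^2}{K\cY_\eta}\Big),
\]
where $\pt_z^{-1}$ is the primitive of zero average. For $\eta\ge d$, the sum in \eqref{level} has size $O(\zeta)$ and period comparable to $r\le\eta$. Each derivative in $\eta$ costs $1/\eta$, and each derivative in $z$ costs $1/r$. Since $|\cY_z|/\eta\lesssim1/r$, the same rule holds in the variables $(y,z)$. As $\zeta/r=r/d$, this proves \eqref{psi}.

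By \eqref{K}, $q(2\eta_*)\lesssim(Hd/\nu)\log(1/\nu)=o(1)$. For $\eta\ge2\eta_*$ we have $\cY_\eta=1$, $K\asymp H^2$ and $\nu|\nabla q|^2=\nu H^2(1+\cY_z^2)/K^2$. If $s=1$, only the term $j=N$ remains there, so that $\nu\cY_z^2=h^2S'^2$ and $K=\nu+h^2\langle S'^2\rangle$.
\end{proof}

\subsection{The growing layer}
\begin{proof}[Proof of Theorem \ref{thm-wall}]
All costs are measured relative to $a\sqrt X=\sqrt{hwX}$. First fix $t_0$ small. The function $\erfc(r/2)$ solves $F''+rF'/2=0$, and its second derivative vanishes at zero. We can thus approximate it in $H^2((1+r^2)dr)$ by a function $F\in C_c^\infty([0,\infty))$ that is \emph{affine near zero}, with $F(0)=1$. Fix $F$ so that $\Phi(t,q)=F(q/\sqrt t)$ has $\Phi_t-\Phi_{qq}$ small in $L^1(t_0,t_1;L^2_q)$. Then fix $\delta$ small.

Center $I$ at the origin. Let $s$ now be a fixed smooth function of $(x/X,z/w)$, compactly supported in the interior of $I\times[-w,w]$ and equal to one outside a fraction $\delta$ of this rectangle. Derivatives falling on $s$ will be called slow. In all the estimates above, a slow derivative costs $O^*(1)$ in $z$ and $O^*(1/X)=O^*(h)$ in $x$.

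The function $\Phi(t,q)$ vanishes for $\eta\ge CH$. Cut off $\psi$ beyond this region, at scale $H$, and let $v$ be the transverse field with this stream function. Take a cut-off $\chi_1(x/X,z/w)$, supported in the same rectangle and equal to one on the support of $s$. Define
\[
\theta=\chi_1\Phi(t,q)+(1-\chi_1)b,\qquad\Theta=\int_0^ym\,(\theta-b)\,dy'.
\]
On $[t_0,t_1]$ we take $p=0$ and, in coordinate components,
\[
u=be_1+v+m^{-1}\big(\pt_y(\chi\Theta),\,-\pt_x(\chi\Theta),\,0\big),
\]
where $\chi=\chi(y/w)$ equals one for $y\le w/2$ and zero for $y\ge w$. This field is divergence free and equals $e_1$ on the wall. For $y\le w/2$ its first component is $\theta$. Put $c=-m^{-1}\pt_x(\chi\Theta)$.

By \eqref{K}, \eqref{psi}, and the vanishing of $\Phi_{qq}$ for $\eta\le2\eta_*$, we have at fixed $s$
\begin{equation}\label{bounds}
\begin{gathered}
|v|\lesssim\frac\nu d=h\Lambda,\qquad|\psi|\lesssim\sqrt{\nu K},\qquad y|\pt_y\Phi|\lesssim1,\\
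|\pt_y\Phi|\lesssim\frac HK,\qquad|\nabla\Phi|\lesssim\frac H{\sqrt{\nu K}},\qquad\nu|\pt_z^2\Phi|\lesssim1+\frac\nu d\,q'.
\end{gathered}
\end{equation}

~\\
\textbf{Treating the streamwise equation.} Consider first the set where $\chi_1=1$, and omit slow derivatives. Lemma \ref{lem-q} gives
\[
(\pt_t+v\cdot\nabla-\nu\Delta)\theta=\Phi_t-m^{-1}\nu|\nabla q|^2\,\Phi_{qq}.
\]
The factor $\nu|\nabla q|^2$ is large only where $\Phi_{qq}=0$. So this expression is bounded by $C(t_0,F)$ and supported in $y\le C(F)h$. By \eqref{outer}, its cost is at most
\[
2\|\Phi_t-\Phi_{qq}\|_{L^1L^2}+C(t_0,F)\sqrt\delta+o(1).
\]
By \eqref{bounds}, every term with a slow derivative, including $\theta\pt_x\theta$, is $O^*(h)$ pointwise. On a region of volume $O(wX)$, such terms have relative cost $O^*(\sqrt h)$. Where $\chi_1\ne1$ we have $s=0$, $v=0$ and $q=c_0y/\sqrt\nu$. There the residual is $O(e^{-y/(2\sqrt\nu)})$ by \eqref{b}, and its relative cost is $O(\nu^{1/4}h^{-1/2})=o(1)$.

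~\\
\textbf{Treating the stirring field.} The field $v$ is steady and supported in $d\le\eta\lesssim H$. By \eqref{psi},
\[
|v\cdot\nabla v|+\nu|\Delta v|=O^*(h^2/\zeta),\qquad\theta\pt_xv=O^*(h^2).
\]
Moreover
\[
\|1/\zeta\|_{L^2(d\le\eta\lesssim H)}\lesssim d^{-1/2}+H^{1/2}/\eta_*\lesssim\nu^{1/4}/d.
\]
The relative cost is therefore
\[
O^*\big(h^{3/2}\nu^{1/4}/d\big)=O^*\big(h^{5/2}\nu^{-3/4}\big)=O^*(\nu^{1/32}).
\]

~\\
\textbf{Treating the divergence corrector.} Integrating \eqref{bounds} and \eqref{b} in $y$ gives
\[
|\Theta|+|\pt_t\Theta|=O^*(\min(y,h)),\qquad\pt_z\Theta=O^*(h/\sqrt\nu),\qquad\nu\pt_z^2\Theta=O^*(h).
\]
Each derivative in $x$ gains a factor $O^*(h)$. Hence
\[
|c|+|\pt_tc|=O^*(h\min(y,h)),\qquad\nabla c=O(1),\qquad\nu\nabla^2c=O^*(h).
\]
Since $y|\pt_y\theta|+y|\pt_yv|\lesssim1$, every term of the residual that contains $c$ is $O^*(h)$. The same is true of the terms that contain the return flow $m^{-1}\Theta\,\pt_y\chi$, on whose support $v=0$. All these terms cost $O^*(\sqrt h)$.

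~\\
\textbf{Gathering the layer.} At time $t_0$, the relative size of $u-be_1$ is at most $Ct_0^{1/4}+C(F)\sqrt\delta+o(1)$. At time $t_1$, by \eqref{outer}, $u-be_1$ is as close as we wish to $\one_IU_{\rm w}(y/h,z/w)e_1$. Replace it by a slender jet \eqref{jet} with $V=1$, whose profile is supported in $y>0$ and is close to $U_{\rm w}$. It lies at distance at least a fixed multiple of $h$ from the wall.

During $[t_1,2t_1]$, change $(Y,Z)$ from $(h,w)$ to $(a,a)$, with $|\omega|+|\dot\omega|\lesssim\log\Lambda$. Add the field \eqref{squeeze}, with $\chi_0$ supported in $y>0$, times a cut-off in $x/X$ that equals one on the jet. Divide all components by $m$ to keep the divergence zero. The relative cost is
\[
O(w\log^2\Lambda)+O^*(1/X+\nu/h^2)=o(1).
\]
At scale $a$, the conformal and Cartesian coordinates agree up to $o(1)$. This gives the stated final value.
\end{proof}

\section{Free flight and viscous decay}\label{sec-flight}
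In this section, we give the two remaining steps: a long jet contracts to a bounded length, and decaying oscillations create a prescribed flow.

\begin{proposition}\label{prop-flight}
Fix $t_1,L,\eps>0$. Let $4L\le X\le\nu^{-1}$, $V\asymp\Lambda X$ and $r_1=r\sqrt{X/2L}$, and assume that $r_1+\nu/r^2=O^*(\nu^{1/16})$. For small $\nu$ there are an interval $I$ of length $X$, located at $x=-Vt_1(1+o(1))$, and a path
\[
\text{from}\quad V\one_I(x)\one_{y^2+z^2<r^2}\,e_1\quad\text{to}\quad V\one_{|x|<L}\one_{y^2+z^2<r_1^2}\,e_1.
\]
It has duration less than $t_1$ and cost at most $\eps Vr\sqrt X$, and it stays within distance $2\Lambda^2r_1$ of the $x$ axis.
\end{proposition}

\begin{proof}
Let $J=1-t/t_1$ decrease from $1$ to $2L/X$. With $x_*=L+2LVt_1/X$, define $s(t,x)$ by $x=x_*-J(Vt_1+Xs)$. The interval $0\le s\le1$ moves from an interval $I$ as in the statement to $[-L,L]$. Take fixed cut-offs $\chi_0,\chi_1\in C_c^\infty(0,1)$, with $\chi_0=1$ outside a small set and $\chi_1=1$ on the support of $\chi_0$. Put $\delta=\Lambda^{-4}$ and
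\[
M=\frac{x_*-x}{t_1-t}=V(1+O(\Lambda^{-1})),\qquad S=\frac{r^2}J\,\delta^{2-2\chi_0(s)}.
\]
Then $M_t+MM_x=0$ and $S_t+(MS)_x=0$. Also $|s_t|+|Ms_x|\lesssim\Lambda/J$.

Choose a smooth $\beta$ on $[0,\infty)$, of integral zero and supported in $[0,3/\delta]$, such that
\[
\beta=1\ \text{on }[0,1],\qquad|\beta|+\delta|\beta'|\lesssim1\ \text{on }[1,1+\delta],\qquad|\beta|+\delta^{-1}|\beta'|\lesssim\delta\ \text{beyond},
\]
with higher derivatives $O^*(1)$. Let $B(\eta)=\int_0^\eta\beta$. With $\varrho=y^2+z^2$ and $\eta=\varrho/S$, define an axisymmetric divergence-free field by
\[
\Psi=\chi_1(s)MS\,B(\eta),\qquad u_1=\pt_\varrho\Psi,\qquad u\cdot\nabla\varrho=-\pt_x\Psi,
\]
and take $p=0$. We measure costs relative to $Vr\sqrt X$. The endpoint errors are small by the choice of $\chi_0$.

Where $\chi_1=1$, the material derivative of $\eta$ is $(B-\eta)S_t/S$, and so
\[
(\pt_t+u\cdot\nabla)u_1=\beta(\beta-1)MM_x+M\beta'\,(B-\eta)\,S_t/S.
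\]
Both $\beta(\beta-1)$ and $\beta'(B-\eta)$ have norm $O(\sqrt\delta)$ in $L^2(d\eta)$. Where $\chi_1\ne1$, the material derivative of $u_1$ is bounded by $CV\Lambda J^{-1}(|\beta|+\eta|\beta'|)$. The last factor has norm $O(\delta^{-1/2})$, but there $\sqrt{JS}=\delta r$. In both regions the relative norm is $O(J^{-1}\Lambda\sqrt\delta\log\Lambda)$, whose time integral is $O(\Lambda^{-1}\log^2\Lambda)$.

The radial velocity is $O^*(r_1/J)$ and its acceleration is $O^*(r_1/J^2)$. Since $\int J^{-2}dt\lesssim X\lesssim V$, its relative cost is $O^*(r_1)$. Viscosity costs $O^*(\nu/r^2)$.
\end{proof}

\begin{proposition}\label{prop-decay}
Fix $\alpha\in C_c^\infty(\R^3)$ and a divergence-free field $v\in C_c^\infty(\R^3)$ with $v_3=0$. Let $\tau\in[\tau_0,4\tau_0]$, with $\tau_0$ small and fixed, and let $\nu k^2=1/\tau$. There is a path of duration $\sqrt\tau$ from $2\tau^{-1/2}\alpha\sin(kz)e_1$ to $v$, supported in the supports of $\alpha$ and $v$, of cost at most
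\[
\|v+\pt_x(\alpha^2)e_1\|+C(\alpha,v)\sqrt\tau+o(1).
\]
On each fixed ball $B$, its dissipation is at least $(2\tau)^{-1}\int_B\alpha^2+o(1)$.
\end{proposition}

\begin{proof}
Put $\beta=2\tau^{-1/2}e^{-t/\tau}\alpha$, $\Psi=-k^{-1}\beta\cos kz$ and $\vartheta=1-e^{-2t/\tau}$. Take $p=0$ and
\[
u=\vartheta v+\tilde u,\qquad\tilde u=(\pt_z\Psi,0,-\pt_x\Psi).
\]
Then $(\pt_t-\nu\Delta)\tilde u=o(1)$, and
\[
\tilde u\cdot\nabla\tilde u=\beta\beta_x(\sin^2kz+\cos^2kz)e_1+o(1)=\vartheta'\,\pt_x(\alpha^2)e_1+o(1).
\]
Because $v_3=0$, the cross terms are $O(\tau^{-1/2}e^{-t/\tau})+o(1)$. Finally $v\cdot\nabla v$ is bounded. Integrating over $0\le t\le\sqrt\tau$ gives the bound for the cost. The dissipation follows from the leading term $k\beta\cos kz$ of $\pt_zu_1$.
\end{proof}

\section{Proof of the main theorem}
Fix $\eps>0$, $0<t_1<T/4$ and a large $R$. We construct, for small $\nu$, a path in $\Omega$ of cost at most $10\eps$. It is laminar near $t=0$, and equals $(b+W)e_1$ for $t\ge4t_1$ and $|x|\le R$. The parameters are chosen backwards from the target.

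~\\
\textbf{The target.} Take $g\in C_c^\infty(\R)$ with $g'=1$ on $[-1,1]$, and put
\[
v=\big(Wg'(x/R),\ -R^{-1}\varphi\,g''(x/R),\ 0\big).
\]
This field is divergence free and $\|v\cdot\nabla v\|\lesssim R^{-1/2}$. For large $R$, holding it fixed until time $T$ costs at most $\eps$. Let $\chi\in C_c^\infty(\cC)$ equal one on a nonempty open set containing the support of $\varphi$, and let $\chi_0\in C_c^\infty(-1,1)$ equal one near zero. Set
\[
\alpha=\chi(y,z)\chi_0(x/L)\sqrt{C_R-RWg(x/R)},\qquad C_R=1+R\|W\|_\infty\|g\|_\infty.
\]
For $L\gg R$ we have $\|v+\pt_x(\alpha^2)e_1\|\lesssim R^{-1/2}+C_RL^{-1/2}$. Fix $L$ large, and then $\tau_0\le\min(\eps,t_1^2/16)$ small, so that the path of Proposition \ref{prop-decay} costs at most $\eps$.

~\\
\textbf{The amplitudes.} Divide $[-L,L]$ into finitely many intervals $I_j$, and choose a finite set $\mathcal V\subset\R$. We do this so finely that, for every $\tau\in[\tau_0,4\tau_0]$, the function $2\tau^{-1/2}\alpha$ is uniformly close to an element of $\mathcal V$ on each product of an $I_j$ with a small square, the total $L^2$ error being at most $\eps$. Let $\eps'>0$ be small in terms of all the choices made so far.

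Let $\mathbb D$ be the disk of radius $1/8$, and let
\[
U_0=\one_{\mathbb D}(y-\tfrac14,z)-\one_{\mathbb D}(y+\tfrac14,z).
\]
Choose $A_1$ by Theorem \ref{thm-radius}, with accuracy $\eps'$, for the input $U_0$ and each of the outputs $c\sin(2\pi z+\pi)\one_Q$, $c\in\mathcal V$.

Let $Q'=Q+(1,0)$, let $\bar u$ be the mean of $U_{\rm w}$ on $Q'$, and put $U=(U_{\rm w}-\bar u)\one_{Q'}\neq0$. Choose a dyadic $A$ by Theorem \ref{thm-radius}, with accuracy $\eps'$, for the input $U$, recentered, and the output $A_1\one_{\mathbb D}$. To do so, first give this output zero mean by adding a tail of norm at most $\eps'$ in a large dyadic square, and rescale that square to $Q$.

~\\
\textbf{The scales.} Let $n_1>n_0$ be a large absolute constant. Put
\[
w=\Lambda^{-2n_1-3},\qquad a=\sqrt{hw},\qquad\sigma=a/A.
\]
Choose $\ell\asymp\Lambda^{-n_1}$, and define $X$ by
\[
\sigma^2X=2L\ell^2,\qquad\text{so that}\quad X\asymp\Lambda^3/h.
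\]
Choose $a'$ such that $a/a'\asymp\Lambda X$ is dyadic, and put
\[
a''=a'\sqrt{X/2L}=Aa'\ell/a,\qquad V=A_1\sigma/a'=A_1\ell/a''\asymp\Lambda X.
\]
Then $\ell/a''$ is dyadic. Moreover
\begin{equation}\label{scales}
\nu/a'^2=O^*(\nu/h^3)=O^*(\nu^{1/16}),\qquad a''=O^*(h),\qquad a'X=O^*(h^{1/2}).
\end{equation}
Choose $\tau\in[\tau_0,4\tau_0]$ such that $k=(\nu\tau)^{-1/2}$ makes $k\ell/2\pi$ dyadic.

Consider the squares of side $\ell$ with lower corners
\[
\big(i\ell,\ j(1+\Lambda^{-1})\ell+i\ell^2\Lambda^{-2}\big),\qquad i,j\in\mathbb Z,
\]
the second coordinate being rounded to a multiple of $2\pi/k$. Keep the $O(\ell^{-2})$ squares that meet the support of $\chi$. They do not overlap, and they cover this support up to measure $o(1)$. The $z$ coordinates of their centers are separated by at least $\frac12\ell^2\Lambda^{-2}\gg w$.

Each square is supplied by two sources on the wall. One lies over the interval $I$ of Proposition \ref{prop-flight}, and the other over $-I$. Their common base point $P$ on the graph $y=\gamma(z)$ is chosen so that the center of $aQ'$, in the coordinates of Theorem \ref{thm-wall}, has the same collar coordinate $z$ as the center of the square.

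The following steps are run simultaneously for all squares, in disjoint regions. We make the cost for each square at most $C\eps'\ell$, where $C$ depends only on choices made before $\eps'$. The bounds are uniform, and in Step 5 only finitely many different paths occur. Hence the total cost is at most $C\eps'\le\eps$.

~\\
\textbf{Step 1: extraction.} Apply Theorem \ref{thm-wall} at each source, with accuracy $\eps'/A$. The cost is $\eps'\sigma\sqrt X=\eps'\ell\sqrt{2L}$. At time $2t_1$ we have a jet with profile $U_{\rm w}(\cdot/a)$.

~\\
\textbf{Step 2: acceleration.} The profile $U_{\rm w}-U$ equals $\bar u$ on $Q'$. Approximate this part of the jet, with relative accuracy $\eps'/A$, by a slender jet that stays at distance at least a fixed multiple of $a$ from the wall, and that equals $\bar ue_1$ on $aQ'$ over almost the whole source interval. Hold it fixed. By \eqref{frozen}, this has relative cost $o(1)$.

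The other part has profile $U(\cdot/a)=A\sigma U_a$. Apply Theorem \ref{thm-radius} to it, on a slightly shorter interval, in the frame moving with velocity $\bar ue_1$. This takes time $o(1)$ and stays inside the region of constant velocity, so the residuals add. We obtain a jet of radius $a'/8$, with velocity $Ve_1$ over $I$. Over $-I$ we use the opposite output, with velocity $-Ve_1$; we take $A$ large enough for both.

Now replace the slow jet by a sum of two slender jets, lying on the two sides of a narrow strip around the line $z=z_c$ through the fast jet. If the width of the strip is a small fixed multiple of $a$, the relative error is at most $C\eps'/A$. Hold these two jets fixed until time $T$, at relative cost $o(1)$.

~\\
\textbf{Step 3: lifting.} Approximate the fast jet by a slender jet at scale $a'$. Translate it along $z=z_c$, in time $\Lambda^{-2}$, to the center of its square shifted by $\pm\Lambda^3a''$ in $y$, the sign being that of its velocity. Its height $\rho(t)$ above the graph grows from order $a$ to order one, and we arrange that $\log\rho$ has time derivatives $O^*(1)$. Add a transverse field equal to $\dot\rho\,e_2$ on the jet. It is obtained by cutting off the stream function at scale $a'$ in $z$, at a small fixed multiple of $\rho$ in $y$, and at scale $X$ in $x$. Its residual is $O^*(1)$ on a volume $O(a'X)$, so by \eqref{scales} it costs $O^*(h^{1/4})=o(\ell)$. By \eqref{frozen}, the relative cost of the jet itself is $O(\Lambda^{-2}(V/X+\nu/a'^2))=o(1)$.

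~\\
\textbf{Step 4: flight.} Apply Proposition \ref{prop-flight}, and its mirror image, with $r=a'/8$ and accuracy $\eps'/A_1$. Its hypotheses follow from \eqref{scales}. The two jets remain disjoint and arrive over $[-L,L]$ with radius $a''/8$. Apply Lemma \ref{lem-R} in a square of side $4\Lambda^3a''$, and cut off in $x$ by \eqref{cut}, to bring them together. This takes time $o(1)$ and produces
\[
V\one_{|x|<L}\,U_0(\cdot/a'')e_1=A_1\ell\,\one_{|x|<L}\,(U_0)_{a''}e_1.
\]

~\\
\textbf{Step 5: deceleration.} On each $I_j$ apply Theorem \ref{thm-radius}, with $\ell$ in place of $\sigma$, from radius $a''$ to radius $\ell$. As output choose the sine whose amplitude $c\in\mathcal V$ approximates $2\tau^{-1/2}\alpha$ there. Then use \eqref{refine} and \eqref{cut} to reduce its period to $2\pi/k\asymp\sqrt\nu$. The viscous cost of this refinement is $O^*(\sqrt\nu)$.

The durations are $O^*(\ell)$ and the cut-off errors are $O^*(\ell^{1/2})$, with exponents independent of $n_1$. We fix $n_1$ so that both are $o(1)$. Outputs that are ready early are held as slender jets before the refinement, at cost $o(1)$. By the choice of the corners, the phases agree in all squares. We have reached $2\tau^{-1/2}\alpha\sin(kz)e_1$, up to an error $2\eps$, by time $3t_1+o(1)$. Proposition \ref{prop-decay} then leads to $v$ before time $4t_1$, and we hold $v$ fixed.

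~\\
\textbf{Conclusion.} Smooth the jumps, and let $f^\nu$ be the residual. Steps 1--3 take place at $|x|\asymp\Lambda X\to\infty$. The other steps take place over a compact subset of $\cC$ that depends only on $\chi$. On a fixed ball where $\alpha\ge1$, the dissipation is at least $c/\eps$, by Proposition \ref{prop-decay}. Now let $\eps\to0$, $t_1\to0$ and $R\to\infty$ sufficiently slowly as $\nu\to0$, and return to the frame of the wall. This gives \eqref{force}--\eqref{lam}, and Theorem \ref{main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor1}]
Every compact subset of the half-plane lies in a collar. The functions $\pt_y\varphi$, $\varphi\in C_c^\infty(\Sigma)$, are dense in $L^2_{loc}(\overline\Sigma)$, since an integral in $y$ can be cancelled arbitrarily far from the wall. A diagonal argument completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
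Fix $W\ne0$ as in Theorem \ref{main}, and a ball $K$ on which $W$ does not vanish. We choose $T_j,\nu_j,f_j$ inductively. Let $T_j\le T/j$ be so small that $f_1,\dots,f_{j-1}$ vanish on $[0,T_j]$. Apply Theorem \ref{main} to $jW$ on $[0,T_j]$, and cut off the force after time $T_j/2$. This gives $\nu_j\le1/j$, a force $f_j$ of arbitrarily small norm, and a solution $u_j$ on $[0,T_j/2]$ with $\|u_j(T_j/2)\|_{L^2(K)}\ge cj-C$.

Put $f=\sum f_j$. We have $\nabla u_j\in L^1_tL^\infty_x$, since $\|\nabla b\|_\infty\lesssim(\nu t)^{-1/2}$. By the weak-strong stability estimate, every Leray-Hopf solution with viscosity $\nu_j$ and force $f$ satisfies
\[
\|(u^{\nu_j}-u_j)(T_j/2)\|\le C_j\sum_{i>j}\|f_i\|_{L^1L^2},
\]
where $C_j$ depends only on $u_j$. Choose the later forces so small that the right side is at most one for each $j$, and that $\sum\|f_j\|_{L^1L^2}\le\eps$.
\end{proof}

\end{document}
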